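# Oversampled Quantization at the Entropy Limit: Noise Shaping with a Vanishing Rate Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** An oversampled converter represents a bandlimited signal by $\lambda$ symbols per Nyquist interval, taken from a fixed alphabet of $L$ levels, and recovers it with a lowpass filter. Metric entropy forbids an error decay faster than $L^{-\lambda}$. Whether this architecture can reach that limit is a long-standing question. We answer it in the high-resolution regime. For every large $L$ we construct an alphabet for which the worst-case uniform error decays with exponent $\log_2L-o(1)$, so the loss per sample tends to zero. The clock is exactly uniform, the decoder is the usual convolution, and there is no dither, entropy coder or overload event. The same alphabet works in every dimension. The levels form a random subset of a uniform grid, and the encoder is a tree search whose depth does not depend on $\lambda$. The optimal exponents for one-bit and for equispaced alphabets remain open.

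**Index Terms.** Analog-to-digital conversion, bandlimited functions, metric entropy, noise shaping, Sigma-Delta modulation.

## I. Introduction

Analog-to-digital conversion trades resolution in time against resolution in amplitude. Oversampled converters keep the amplitude resolution fixed and gain accuracy from a faster clock. They work in two stages.

- **Encoding.** Samples taken at $\lambda$ times the Nyquist rate are replaced by symbols from an alphabet of $L$ levels. A feedback loop moves the quantization error out of the signal band.
- **Decoding.** The symbols are passed through a fixed lowpass filter.

The converter spends $\lambda\log_2L$ bits per Nyquist interval. Hence an error bound $O(2^{-r\lambda})$ requires $r\le\log_2L$ [1], [3]. We call $\log_2L-r$ the *rate loss*.

**Related Work on Coarse Quantization.** Daubechies and DeVore [2] constructed stable one-bit Sigma-Delta schemes of every order, and Güntürk [3] obtained exponential accuracy. Deift, Güntürk and Krahmer [4] reached $r\approx0.102$ for $L=2$ and $r\approx0.613$ for $L=12$, and recorded that the tightness of the entropy bound is unknown. Calderbank and Daubechies [5] showed that democratic representations cannot match binary expansion exactly. Krahmer and Ward [6] proved that, for equispaced levels, signals occupying a fixed fraction of the quantizer range force a positive rate loss.

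Better rates are known in other models. Chou and Güntürk [7] obtain near-optimal accuracy with decoders that are not convolutions. Derpich *et al.* [8] assume white quantization noise. Ordentlich and Erez [9] use dither and allow a small overload probability. For recent work on images, see [10]. We know of no published worst-case result for the convolution decoder whose rate loss stays bounded as $L$ grows.

**Motivation for a Vanishing Rate Loss.** Removing the last fraction of a bit involves three competing requirements. Sample-by-sample rounding must be avoided, since at high resolution it loses about $0.25$ bit even with entropy coding [11]. The levels must be used almost equally often, since there is no entropy coder. Finally, the loop must remain stable for every input at all times. This leads to two questions.

- Q1) Is there a fixed positive price, in bits per sample, for using a fixed alphabet and a convolution decoder?
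- Q2) If not, must the encoder's delay grow with $\lambda$?

**Contributions.** The answer to both questions is no.

1. For every large $L$, we give an $L$-level alphabet whose rate loss is at most $25(\ln L)^{-1/50}$ in the limit of a sharp reconstruction filter (Theorem 1).
2. The same alphabet attains this exponent, now multiplying $\lambda^d$, in every dimension $d$.
3. We give a one-dimensional encoder that is stable for all inputs below a fixed amplitude and reads fewer than $\ln L$ samples ahead (Theorem 2).

Several ingredients are classical. Designing the loop filter through its log-modulus follows Gerzon and Craven [12]. Tree encoding goes back to Jelinek [13], and look-ahead converters are studied in [14]. We use the second moment method on trees, as in Lyons [15], and pessimistic estimators [16]. Combining many independent trials with a union bound over all targets is an idea of Moreira and Yoccoz [17]. The new point is that the rapid initial growth of the loop filter sends different branches of the search to different parts of the alphabet. One fixed random alphabet then acts as a random tree code.

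## II. Quantization Architecture

### A. Signal Model and the Entropy Bound

**Acquisition.** Let $\mathcal B_d$ consist of the real functions $f$ on $\mathbb R^d$ with $\|f\|_\infty\le1$ and spectrum in $[-\pi,\pi]^d$. The encoder maps the samples $f(n/\lambda)$ to a sequence $q\in\mathcal A^{\mathbb Z^d}$, where $\mathcal A\subset\mathbb R$ is finite.

**Reconstruction.** For $\beta>1$, a *$\beta$-kernel* is a real Schwartz function $\varphi$ such that $\widehat\varphi=1$ near $[-\pi,\pi]^d$ and $\widehat\varphi=0$ outside $[-\beta\pi,\beta\pi]^d$. The decoder is
$$(\mathsf D_\lambda q)(t)=\lambda^{-d}\sum_{n\in\mathbb Z^d}q_n\,\varphi(t-n/\lambda).$$
For $\lambda>\beta$, it returns $f$ when $q_n=f(n/\lambda)$. The worst-case error and its exponent are
$$\mathcal E(\lambda)=\sup_{f\in\mathcal B_d}\ \inf_{q\in\mathcal A^{\mathbb Z^d}}\|f-\mathsf D_\lambda q\|_\infty,\qquad r(\mathcal A,\varphi)=\liminf_{\lambda\to\infty}\frac{\log_2(1/\mathcal E(\lambda))}{\lambda^d}.$$
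We recall the standard converse [1], [3].

**Lemma 1.** *If $|\mathcal A|=L$, then $r(\mathcal A,\varphi)\le\log_2L$.*

*Proof.* Fix $\theta>1$. There is a real Schwartz function with spectrum in $[-\pi,\pi]^d$ that equals $1$ at the origin and vanishes on the rest of $\theta\mathbb Z^d$. Combining its translates shows that the values of $\mathcal B_d$ on $\theta\{1,\dots,N\}^d$ fill a cube $[-c,c]^{N^d}$, with $c>0$ independent of $N$.

Fix $\lambda$ and $\mathcal E'>\mathcal E(\lambda)$. At these points, $\mathsf D_\lambda q$ is determined to within $\mathcal E'$ by $M=(\lambda\theta N+O(1))^d$ symbols. So $L^M$ cubes of side $4\mathcal E'$ cover $[-c,c]^{N^d}$. Comparing volumes as $N\to\infty$ gives $\mathcal E'\ge\frac c2L^{-(\lambda\theta)^d}$. Hence $r\le\theta^d\log_2L$, and we let $\theta\to1$. ∎

### B. The Loop Filter

The construction depends on one large parameter $a$, which will be close to $\ln L$. Set
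$$\varepsilon=a^{-1/50},\quad \delta=a^{-6},\quad m=\lceil\ln a\rceil,\quad A=e^{a+2\varepsilon},\quad T=\lfloor a/m^3\rfloor,$$
$$B=\lceil a^3\rceil,\quad b=m^2/\varepsilon,\quad \tau=\lceil3b\rceil,\quad R=2\sqrt b,\quad s=\lceil2R/\varepsilon\rceil.$$
From now on, $a$ exceeds a sufficiently large absolute constant. In particular, $\tau<T$ and $m\le s$. The quantities $e^{-m^2/2}$ and $e^{-b}$ decay faster than every power of $a$.

With $\rho=1-\varepsilon$, define
$$Q(z)=\Big(\frac{1-z}{1-\rho z}\Big)^2,\qquad P(z)=\exp\Big(-\frac{2az}{1-z}\Big),\qquad H(z)=Q(z)P(z)=\sum_{j\ge0}h_jz^j.$$
Then $h_0=1$. Put $g=h/A$. Section III-D shows that $H$ is a limit of filters that strongly suppress the signal band.

**Lemma 2.** *The following hold.*

*(a) Convolution with $g$ is a contraction on $\ell^2(\mathbb Z)$.*

*(b) $\sum_j|g_j|\le a^2$ and $\sum_{j\ge B}|g_j|\le a^{-2/5}$.*

*(c) The sum of $|g_j|$ over any residue class modulo $T$ is at most $\varepsilon^4$.*

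*(d) $\sum_{j<i}|h_j|\le4m^{-3}|h_i|$ for $1\le i\le T$.*

*(e) The first $T$ Taylor coefficients of $H$ have absolute sum at most $e^{a/2}$, and so do those of $1/H$.*

*Proof.* In the unit disc, $|P|\le e^a$ and $|Q|\le(2/(1+\rho))^2\le e^{2\varepsilon}$. Thus $|H|\le A$, which gives (a).

Next, $H'=\big(Q'-2a(1-\rho z)^{-2}\big)P$ and $|Q'|\le4/\varepsilon$. By Parseval's identity,
$$\Big(\sum_jj^2g_j^2\Big)^{1/2}\le3a\varepsilon^{-2}=3a^{1.04}.\tag{1}$$
The Cauchy–Schwarz inequality now gives (b).

Write $P=\sum_jp_jz^j$. Then
$$e^{-a}p_j=\frac1{2\pi}\int_0^{2\pi}e^{-\mathrm i a\cot(\omega/2)-\mathrm i j\omega}\,d\omega.$$
The third derivative of the phase has modulus at least $a/4$. Van der Corput's lemma [18, Ch. VIII] states that $|\int_Ie^{\mathrm i\Phi}|\le CM^{-1/3}$ whenever $\Phi$ is real and $|\Phi'''|\ge M$ on an interval $I$, with $C$ absolute. So $e^{-a}|p_j|=O(a^{-1/3})$. The coefficients of $Q$ have absolute sum at most $4$, and hence $|g_j|=O(a^{-1/3})$ uniformly in $j$.

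Apply this bound to the first $K=\lceil a^{1/4}\rceil$ terms of a residue class, and apply (1) to the others. The sum is
$$O\big(Ka^{-1/3}+a^{1.04}T^{-1}K^{-1/2}\big)=O\big(a^{-1/12}+m^3a^{-0.085}\big).$$
This is at most $a^{-0.08}=\varepsilon^4$, proving (c).

The equation $(1-z)^2P'=-2aP$ gives
$$(j+1)p_{j+1}=(2j-2a)p_j-(j-1)p_{j-1},\qquad p_{-1}=0.$$
By induction, $|p_{j+1}|\ge\frac{2a-3j}{j+1}|p_j|\ge m^3|p_j|$ for $j<T$. Since $Q(0)=1$, we have $|h_j-p_j|\le3|p_{j-1}|$ for $j\le T$. Therefore $|h_{j+1}|\ge\frac12m^3|h_j|$ for $j<T$, which implies (d).

Finally, $H$ and $1/H$ are bounded by an absolute constant on $|z|=1/a$. Their $j$th coefficients are thus $O(a^j)$, and (e) follows from $T\ln a\le a/m^2$. ∎

## III. Towards the Entropy Limit via Tree Search

Our main result matches Lemma 1 up to a term that vanishes as $L$ grows.

**Theorem 1 (Quantization with Vanishing Rate Loss).** *For every sufficiently large $L$ there is an alphabet $\mathcal A_L\subset\mathbb R$ with $L$ elements such that, for every $d\ge1$, every $\beta>1$ and every $\beta$-kernel $\varphi$,*
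$$r(\mathcal A_L,\varphi)\ge\beta^{-d}\Big(\log_2L-25(\ln L)^{-1/50}\Big).$$
*Consequently, the supremum of $r(\mathcal A,\varphi)$ over all kernels and all $L$-level alphabets is $\log_2L-o(1)$.*

The main task is to solve the noise-shaping equation $q-x=h*u$ with $u$ bounded. We call $v=Au$ the *innovations*, so that $q=x+g*v$. If the innovations were independent standard Gaussians, then $g*v$ would have variance at most one. We therefore distribute slightly more than $A$ levels according to the standard Gaussian density $\gamma$, and search for innovations that imitate Gaussian ones.

### A. Preventing Overload

Let $\mathcal Z=\delta\mathbb Z\cap[-m,m]$. Let $[v]$ denote $v$ rounded towards zero to $\delta\mathbb Z$.

**Lemma 3.** *Let $c\in\mathbb R$. Let $v$ take values in $(c+m^{-1}\mathbb Z)\cap[-m,m]$, with probabilities proportional to $\gamma$. Each value $\xi$ then has probability at most $e^\delta\gamma(\xi)/m$, and*
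$$\mathbb E\,e^{\alpha[v]}\le e^{3\delta+(1+\delta)\alpha^2/2}\quad(\alpha\in\mathbb R),\qquad \mathbb E\,e^{-\varepsilon v^2/2}\le e^{2\delta}(1+\varepsilon)^{-1/2}.\tag{2}$$

*Proof.* By Poisson summation, any Gaussian density with variance in $[\frac12,1]$ sums to $m(1+O(e^{-m^2}))$ over $c+m^{-1}\mathbb Z$. For $\gamma$, the points outside $[-m,m]$ contribute $O(me^{-m^2/2})$. This gives the bound on the probabilities.

Use that bound, extend the sums to the whole grid, and complete the square. We obtain the second inequality in (2), as well as $\mathbb E e^{\alpha v}\le e^{2\delta+\alpha^2/2}$. The first inequality follows from $\alpha[v]\le\alpha v+\delta(1+\alpha^2)/2$. ∎

Time is divided into blocks of length $T$. A *state* is a vector $\mathbf z=(z_k)_{-BT<k\le0}\in\mathcal Z^{BT}$. It records rounded innovations from the last $B$ blocks, and it predicts the outputs
$$y_n(\mathbf z)=\sum_{-BT<k\le0}g_{n-k}z_k,\qquad1\le n\le T.$$
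Appending $z_1,\dots,z_T$, dropping the oldest block and shifting indices gives the *next state* $\mathbf z^+$.

**Lemma 4.** *There is a set of states, called safe, that contains $\mathbf 0$ and has the following properties. Let $\mathbf z$ be safe.*

*(a) For every interval $I\subset\{1,\dots,T\}$, we have $\sum_{n\in I}y_n(\mathbf z)^2\le(1+2\varepsilon)|I|+b$.*

*(b) Let $z_1,\dots,z_T\in\mathcal Z$ be random, with*
$$\mathbb E[e^{\alpha z_n}\mid z_1,\dots,z_{n-1}]\le e^{3\delta+(1+\delta)\alpha^2/2}\quad\text{for all }n\text{ and }\alpha.$$
*Then $\mathbf z^+$ is safe with probability at least $1/(2B)$.*

*Proof.* Consider a real sequence $(z_k)_{k>-BT}$. For $i\ge0$ and $n\in(iT,(i+1)T]$, set $y_n=\sum_{(i-B)T<k\le iT}g_{n-k}z_k$. Put
$$X_i=\sum_I\exp\Big(\frac\varepsilon2\Big[\sum_{n\in I}y_n^2-(1+2\varepsilon)|I|-b\Big]\Big),$$
where $I$ runs over the nonempty intervals in that block. Let $\mathbb G_j$ denote averaging over independent $N(0,1+\delta)$ values of all $z_k$ with $k>j$. Define
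$$\Psi(\mathbf z)=\sum_{i=0}^{B-1}e^{i/B}\,\mathbb G_0X_i,$$
and call $\mathbf z$ safe if $\Psi(\mathbf z)\le1$. Since $X_0$ depends only on $\mathbf z$, safety gives $X_0\le1$. This proves (a).

Suppose that $\mathbf z=\mathbf 0$ or that $i=B$. Under $\mathbb G_0$, the vector $(y_n)_{n\in I}$ is then a centered Gaussian. By Lemma 2(a), its covariance has norm at most $1+\delta$. Hence
$$\mathbb G_0\exp\Big(\frac\varepsilon2\sum_{n\in I}y_n^2\Big)\le\big(1-\varepsilon(1+\delta)\big)^{-|I|/2}\le e^{\varepsilon(1+2\varepsilon)|I|/2}.$$
In both cases $\mathbb G_0X_i\le T^2e^{-m^2/2}$. In particular, $\mathbf 0$ is safe.

For (b), note that $e^{\varepsilon|y|^2/2}=\mathbb E e^{\sqrt\varepsilon\langle N,y\rangle}$ for a standard Gaussian vector $N$. So $\mathbb G_TX_i$ is a positive mixture of the functions $\exp(\sum_{k=1}^T\alpha_kz_k)$. Iterating the hypothesis gives $\mathbb E\,\mathbb G_TX_i\le e^{3\delta T}\mathbb G_0X_i$. Therefore
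$$\mathbb E\Psi(\mathbf z^+)=\sum_{i=1}^Be^{(i-1)/B}\,\mathbb E\,\mathbb G_TX_i\le e^{3\delta T-1/B}\big(\Psi(\mathbf z)+eT^2e^{-m^2/2}\big)\le1-\frac1{2B}.$$
Markov's inequality completes the proof. ∎

### B. Design of the Alphabet

Given *offsets* $w\in\mathbb R^T$, a word $q\in\mathbb R^T$ determines its innovations through the triangular system
$$q_n=w_n+\frac1A\sum_{k=1}^nh_{n-k}v_k,\qquad1\le n\le T.\tag{3}$$
Equivalently, $v_n=A(q_n-\xi_n)$, where the *target* $\xi_n=w_n+A^{-1}\sum_{k<n}h_{n-k}v_k$ depends only on the offsets and the earlier symbols.

A *task* is a pair $(\mathbf z,w)$ such that $\mathbf z$ is safe, $w\in(e^{-2a}\mathbb Z)^T$ and $\|w-y(\mathbf z)\|_\infty\le3\varepsilon$. A word *solves* the task if

- $|v_n|\le s$ for $n\le\tau$ and $|v_n|\le m$ for $n>\tau$, and
- the next state is safe when we set $z_n=0$ for $n\le\tau$ and $z_n=[v_n]$ for $n>\tau$.

**Lemma 5.** *There is a set $\mathcal A\subset\frac1{mA}\mathbb Z\cap[-R,R]$ with $|\mathcal A|\le e^{a+17\varepsilon}$ such that every task is solved by a word in $\mathcal A^T$.*

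*Proof.* Let $\mathcal A=\mathcal D\cup\Pi$. The deterministic part is $\mathcal D=\frac sA\mathbb Z\cap[-R,R]$. The random part $\Pi$ contains each point $x\in\frac1{mA}\mathbb Z\cap[-R,R]$ independently, with probability
$$p(x)=e^{12\varepsilon}\gamma(x)/m.$$
We have $|\mathcal D|\le\varepsilon A+1$ and $\operatorname{Var}|\Pi|\le\mathbb E|\Pi|\le e^{12\varepsilon}(A+1)$. By Chebyshev's inequality, $|\mathcal A|\le e^{15\varepsilon}A=e^{a+17\varepsilon}$ with probability tending to one as $a\to\infty$.

Fix a task. We bound the probability that it has no solution.

*Step 1: Size of the symbols.* Consider a word, or an initial segment of one, with all $|v_n|\le s$. Lemma 2(e) gives $|q_n-w_n|\le se^{a/2}/A\le\varepsilon$. Thus $|q_n-y_n|\le4\varepsilon$, and so $q_n^2\le(1+\varepsilon)y_n^2+17\varepsilon$. By Lemma 4(a),
$$\sum_{n\in I}q_n^2\le(1+21\varepsilon)|I|+2b\tag{4}$$
for every interval $I$. In particular, $|q_n|\le R$.

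*Step 2: Roots and continuations.* At each time $n\le\tau$, choose one of the two consecutive points $q^-\le\xi_n<q^+$ of $\frac sA\mathbb Z$. Both choices give $|v_n|\le s$, and their innovations differ by exactly $s$. This produces $2^\tau$ words in $\mathcal D^\tau$, which we call *roots*. They do not depend on $\Pi$.

A *continuation* of a root is a choice of $q_n\in\frac1{mA}\mathbb Z$ with $|v_n|\le m$ for $\tau<n\le T$. Suppose that two continuations of one root first differ at time $k$. Then $|v_k-v_k'|\ge1/m$, and Lemma 2(d) gives
$$A|q_n-q_n'|\ge|h_{n-k}|\big(m^{-1}-8m^{-2}\big)>0\qquad(k\le n\le T).\tag{5}$$
So they differ at all later times.

*Step 3: Many roots use disjoint parts of the alphabet.* For a root $r$ and $\tau<n\le T$, define
$$c_n(r)=w_n+\frac1A\sum_{k\le\tau}h_{n-k}v_k,\qquad J_n(r)=\{x:A|x-c_n(r)|\le|h_{n-\tau}|\}.$$
By Lemma 2(d), every continuation of $r$ has $q_n$ in the *zone* $J_n(r)$.

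Let the roots $r$ and $r'$ first differ at time $k$. By Lemma 2(d) again,
$$A\big(c_n(r)-c_n(r')\big)=\pm s\,h_{n-k}\big(1+O(m^{-3})\big).$$
Also, $|h_{n-k}|\ge|h_{n-\tau}|$, and $|h_{n'-k}|\le4m^{-3}|h_{n-k}|$ for $\tau<n'<n$. It follows that
$$A|c_n(r)-c_n(r')|>4|h_{n-\tau}|,\tag{6}$$
$$A\big|(c_n-c_{n'})(r)-(c_n-c_{n'})(r')\big|>4|h_{n-\tau}|\qquad(\tau<n'<n).\tag{7}$$

If two zones at times $n'\le n$ meet, their centers are within $2|h_{n-\tau}|/A$. By (7), for each pair $n'<n$ at most one root satisfies $J_{n'}(r)\cap J_n(r)\ne\emptyset$. Discard these roots, of which there are at most $T^2$.

By (6), for given $r$ and $n'\le n$, at most one root $r'$ satisfies $J_{n'}(r)\cap J_n(r')\neq\emptyset$. Join two remaining roots if a zone of one meets a zone of the other. This graph has average degree at most $2T^2$. By Turán's theorem, it has an independent set $\mathcal R$ with
$$|\mathcal R|\ge\frac{2^\tau-T^2}{2T^2+1}\ge\frac{e^{2b}}{4T^2}.\tag{8}$$
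All the zones $J_n(r)$, with $r\in\mathcal R$ and $\tau<n\le T$, are pairwise disjoint.

*Step 4: Success probability for one root.* Fix $r\in\mathcal R$. Given the earlier symbols, the admissible values of $v_n$ form a set of the type in Lemma 3. Drawing them successively with the law of that lemma defines a probability measure $\mu$ on continuations.

Call a continuation *good* if its next state is safe and
$$\sum_{n=\tau+1}^{\tau+k}v_n^2\ge(1-\varepsilon)k-b\qquad(1\le k\le T-\tau).\tag{9}$$
By (2), the $\mu$-probability that (9) fails for a given $k$ is at most
$$e^{\varepsilon((1-\varepsilon)k-b)/2}\,e^{2\delta k}(1+\varepsilon)^{-k/2}\le2e^{-m^2/2}.$$
Lemma 4(b) also applies, by (2) and because $z_n=0$ for $n\le\tau$. Hence $\mu(\text{good})\ge1/(4B)$.

For a good $q$, let $\mu_k(q)$ be the $\mu$-probability of its first $k$ steps. Lemma 3, (4) and (9) give
$$\frac{\mu_k(q)}{\prod_{n=\tau+1}^{\tau+k}p(q_n)}\le\exp\Big((\delta-12\varepsilon)k+\frac12\sum_{n=\tau+1}^{\tau+k}(q_n^2-v_n^2)\Big)\le e^{3b/2}.\tag{10}$$
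Consider the weighted count
$$Y=\sum_{q\text{ good}}\mu(q)\prod_{n>\tau}\frac{\mathbf 1[q_n\in\Pi]}{p(q_n)}.$$
The symbols of a continuation lie in disjoint zones, so $\mathbb EY=\mu(\text{good})$. By (5) and the disjointness of the zones, two continuations whose common prefix has length $k$ share exactly those $k$ points. Thus (10) yields
$$\mathbb EY^2\le\sum_{q\text{ good}}\mu(q)\sum_{k=0}^{T-\tau}\frac{\mu_k(q)}{\prod_{n=\tau+1}^{\tau+k}p(q_n)}\le Te^{3b/2}\mu(\text{good}).$$
By the Cauchy–Schwarz inequality, $r$ has a good continuation in $\Pi$ with probability at least
$$\frac{(\mathbb EY)^2}{\mathbb EY^2}\ge\frac{e^{-3b/2}}{4BT}.$$

*Step 5: All tasks at once.* For different $r\in\mathcal R$, these events concern disjoint zones and are independent. By (8), the task has no solution with probability at most
$$\exp\Big(-\frac{e^{b/2}}{16BT^3}\Big)\le\exp(-e^{b/3}).$$
There are at most $|\mathcal Z|^{BT}e^{2aT}\le\exp(a^5)$ tasks. Since $e^{b/3}$ grows faster than every power of $a$, all tasks are solved with probability tending to one. ∎

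### C. Stability of the Encoder

Fix an alphabet $\mathcal A$ as in Lemma 5. The encoder may use any real causal filter $\tilde h$ with
$$\tilde h_0=1,\qquad\|\tilde h-h\|_1\le e^{-a}.\tag{11}$$

> **Algorithm 1: Block Noise Shaping.**
>
> **Input:** a sequence $x$ with $\|x\|_\infty\le\varepsilon$, a filter $\tilde h$, and a starting time.
>
> Start with $\mathbf z=\mathbf 0$ and all past innovations $\tilde v_k=0$. For each block, indexed as $1,\dots,T$:
>
> 1. Compute $\tilde w_n=x_n+A^{-1}\sum_{k\le0}\tilde h_{n-k}\tilde v_k$, and round it to $w_n\in e^{-2a}\mathbb Z$.
> 2. Search the roots and their continuations for a word $q\in\mathcal A^T$ that solves $(\mathbf z,w)$.
> 3. Define $\tilde v_1,\dots,\tilde v_T$ by $q_n=\tilde w_n+A^{-1}\sum_{k=1}^n\tilde h_{n-k}\tilde v_k$.
> 4. Output $q$ and replace $\mathbf z$ by the next state.

**Theorem 2 (Stability).** *Let $\tilde h$ satisfy (11), and let $x\in\mathbb R^{\mathbb Z}$ satisfy $\|x\|_\infty\le\varepsilon$. Then the search in Algorithm 1 always succeeds. Moreover, there are $q\in\mathcal A^{\mathbb Z}$ and $u$ with*
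$$q-x=\tilde h*u,\qquad\|u\|_\infty\le1.$$

*Proof.* We maintain three properties by induction: the state is safe; every $|\tilde v_k|$ is at most $s+1$; and $|\tilde v_k-z_k|\le2\delta$ except at the first $\tau$ times of each block. They hold at the start.

Assume that they hold before the current block. Then
$$|\tilde w_n-y_n(\mathbf z)|\le\varepsilon+(s+1)\big(e^{-a}+a^{-2/5}+\tau\varepsilon^4\big)+2\delta a^2.$$
In order, these terms bound the input, the filter mismatch, the times $k\le-BT$, the first $\tau$ times of each block, and the rounding. We have used (11) and Lemma 2(b), (c). Since $s\tau\varepsilon^4=O(m^3\varepsilon^{3/2})$, the total is at most $2\varepsilon$. So $(\mathbf z,w)$ is a task, and the search succeeds by the proof of Lemma 5.

Let $v$ be the innovations of the chosen word in (3). Subtract (3) from the equation in step 3 of the algorithm and apply Lemma 2(e). On the current block,
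$$\|\tilde v-v\|_\infty\le e^{a/2}\Big(Ae^{-2a}+e^{-a}\big(s+\|\tilde v-v\|_\infty\big)\Big).$$
Hence $\|\tilde v-v\|_\infty\le\delta$, and all three properties persist.

With $u=\tilde v/A$, the required equation holds from the starting time onwards, and $\|u\|_\infty\le(s+1)/A\le1$. Let the starting time tend to $-\infty$ and pass to a pointwise convergent subsequence. The equation holds in the limit because $\tilde h\in\ell^1$. ∎

### D. From Stability to Exponential Accuracy

*Proof of Theorem 1.* Choose the large solution $a$ of $a+17a^{-1/50}=\ln L$. Let $\mathcal A_L$ be $\frac2\varepsilon\mathcal A$, padded to $L$ elements with points of the same scaled grid.

Fix $d$, a $\beta$-kernel $\varphi$, and $\beta'>\beta$. In this proof, $\lambda\to\infty$, and implied constants may depend on everything except $\lambda$ and $f$.

Choose smooth even functions $\chi_0,\chi_1:\mathbb R\to[0,1]$ supported in $[-\beta'\pi,\beta'\pi]$. We require $\chi_1=1$ near $[-\beta\pi,\beta\pi]$, and $\chi_0=1$ near the support of $\chi_1$. Let $\kappa_i$ be the inverse Fourier transform of $\chi_i$, and put $\nu_i=\kappa_i(0)\in[1,\beta']$. For $\lambda>\beta'$, the functions
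$$C_i(z)=\frac{\nu_i}\lambda+\frac2\lambda\sum_{j\ge1}\kappa_i(j/\lambda)z^j$$
satisfy $\operatorname{Re}C_i(e^{-\mathrm i\omega})=\chi_i(\lambda\omega)$ for $|\omega|\le\pi$.

*Step 1: A notch filter close to $H$.* Set
$$F=\frac{a\lambda}{\nu_0}C_0,\qquad H_\lambda=Q\,e^{a-F}=\sum_{j\ge0}h^\lambda_jz^j.$$
Then $h_0^\lambda=1$. Each nonconstant coefficient of $F$ tends to $2a$, so $h_j^\lambda\to h_j$ for every $j$.

Let $\zeta(t)=\max(t,0)\kappa_0(t)$. The coefficients of $(1-z)^2zF'(z)$ are the second differences of the sequence $\frac{2a\lambda}{\nu_0}\zeta(j/\lambda)$. Their absolute sum is at most $2a$ times the total variation of $\zeta'$. So $QF'$ is bounded on the unit circle, uniformly in $\lambda$. Since $\operatorname{Re}F\ge0$, the same holds for $H_\lambda'$.

Thus $\sum_jj^2|h^\lambda_j|^2$ is bounded, and hence $h^\lambda\to h$ in $\ell^1$. For large $\lambda$, the filter $h^\lambda$ satisfies (11).

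*Step 2: The remaining directions.* Put
$$\sigma_1=\frac{a\lambda}{\nu_0}-\sqrt\lambda,\qquad\sigma_k=\sigma_1(\lambda/\nu_1)^{k-1},\qquad U_k(\omega)=\prod_{i\le k}\chi_1(\lambda\omega_i).$$
On $[-\pi,\pi]^d$, define the smooth periodic functions
$$W(\omega)=\exp\Big(-\sum_{k=2}^d\sigma_kU_{k-1}(\omega)\Big(C_1(e^{-\mathrm i\omega_k})-\frac{\nu_1}\lambda\Big)\Big),\qquad V(\omega)=H_\lambda(e^{-\mathrm i\omega_1})W(\omega).$$
For $d=1$, this means $W=1$. The real part of the exponent telescopes:
$$\ln|W|=\sigma_1U_1-\sigma_dU_d.\tag{12}$$

Let $\mathcal P$ consist of the $n\in\mathbb Z^d$ for which $(n_2,\dots,n_d)$ is nonzero and has a positive last nonzero entry. This set is closed under addition and under shifts in $n_1$. The exponent in $W$ has real Fourier coefficients supported in $\mathcal P$. Hence the coefficient sequence $\eta$ of $V-H_\lambda$ is also real and supported in $\mathcal P$.

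Outside the support of $U_1$, we have $V=H_\lambda$. On that support, $\operatorname{Re}F=a\lambda/\nu_0$. Each derivative of $V$ or $H_\lambda$ is the corresponding exponential times a factor of size $\lambda^{O(1)}$. For all multi-indices with $|\alpha|\le2d$, (12) therefore gives
$$|\partial^\alpha(V-H_\lambda)|\le\lambda^{O(1)}e^{-\sqrt\lambda}\quad\text{everywhere},\tag{13}$$
$$|\partial^\alpha V|\le\lambda^{O(1)}e^{-\sigma_d}\quad\text{on }[-\beta\pi/\lambda,\beta\pi/\lambda]^d.\tag{14}$$
By (13) and integration by parts, $\|\eta\|_1\le\varepsilon/2$ for large $\lambda$.

*Step 3: Encoding.* Given $f\in\mathcal B_d$, let $x_n=\frac\varepsilon2f(n/\lambda)$. A *row* is a set of points with $(n_2,\dots,n_d)$ fixed. Process the rows with these coordinates in $[-N,N]$ in lexicographic order, comparing the last coordinate first. Set $u=0$ on all other rows.

On each row, $x+\eta*u$ depends only on earlier rows and is bounded by $\varepsilon$. Applying Theorem 2 to this input gives
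$$q-x=h^\lambda*u+\eta*u,\qquad|u|\le1$$
on that row, where $h^\lambda$ acts in the first coordinate. A pointwise subsequential limit as $N\to\infty$ gives the same equation on all of $\mathbb Z^d$.

*Step 4: Reconstruction error.* Let $\widehat\psi(\omega)=\widehat\varphi(\omega)V(\omega/\lambda)$. By the sampling theorem,
$$\mathsf D_\lambda\Big(\frac2\varepsilon q\Big)(t)-f(t)=\frac2\varepsilon\lambda^{-d}\sum_nu_n\psi(t-n/\lambda).$$
By (14) and integration by parts, $|\psi(t)|\le\lambda^{O(1)}e^{-\sigma_d}\prod_i(1+t_i^2)^{-1}$. Hence $\mathcal E(\lambda)\le\lambda^{O(1)}e^{-\sigma_d}$, and
$$r(\mathcal A_L,\varphi)\ge\frac{a}{\nu_0\nu_1^{d-1}\ln2}\ge\frac{a}{(\beta')^d\ln2}.$$
Let $\beta'\to\beta$. Since $17/\ln2<25$ and $a/\ln L\to1$, we have $a/\ln2\ge\log_2L-25(\ln L)^{-1/50}$ for large $L$. The last assertion of the theorem follows from Lemma 1 by letting $\beta\to1$. ∎

Remarks on Theorem 1:

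- **Delay and search size.** Algorithm 1 reads $T<\ln L$ samples at a time. It inspects at most $2^\tau(2m^2+1)^T=L^{o(1)}$ words per block. Neither number depends on $\lambda$.
- **Levels.** The alphabet is a subset of an arithmetic progression with at most $L(\ln L)^{1/50}$ terms. It can thus be realized by a uniform converter and a fixed table.
- **Headroom.** For signals of amplitude one, the levels have modulus at most $(\ln L)^{1/25}$. For equispaced levels, [6] shows that a vanishing rate loss would also require unbounded headroom.

## IV. Conclusions and Future Work

We have shown that a fixed alphabet, a uniform clock and a lowpass decoder can approach the entropy bound to within $o(1)$ bits per sample. The guarantee holds for every signal in $\mathcal B_d$, at every point and in every dimension. The result is asymptotic: the exponent $1/50$ has not been optimized, and the values of $L$ required by the proof are far beyond practical ones.

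*Future Work.* The following questions are not settled here.

- **Small alphabets.** We do not determine the optimal exponent for any fixed $L$. In particular, the one-bit problem of [3], [4] remains open.
- **Equispaced levels.** Lemma 5 depends on the random selection of levels. It is open whether the uniform quantizer also has a vanishing rate loss.
- **Explicit designs.** A deterministic alphabet with the property in Lemma 5 would be a first step towards an implementation.

## Appendix

**Table I: Frequently Used Symbols**

| Symbol | Definition |
|---|---|
| $\lambda$, $L$, $d$ | Oversampling ratio, number of levels, dimension |
| $h$, $A$, $g$ | Loop filter, bound on its gain, and $h/A$ |
| $T$, $\tau$, $B$ | Block length, root length, memory in blocks |
| $w$, $v$, $\mathbf z$ | Offsets, innovations, state |
| $\mathcal D$, $\Pi$ | Deterministic and random parts of the alphabet |
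| $\gamma$ | Standard Gaussian density |

**Notation.** The Fourier transform is $\widehat\varphi(\omega)=\int\varphi(t)e^{-\mathrm i\omega\cdot t}dt$. A sequence $(c_n)$ is the coefficient sequence of $\sum_nc_ne^{-\mathrm in\cdot\omega}$. A one-dimensional filter is causal if it vanishes at negative indices.

## References

[1] A. N. Kolmogorov and V. M. Tikhomirov, "ε-entropy and ε-capacity of sets in function spaces," *Uspekhi Mat. Nauk*, vol. 14, 1959.

[2] I. Daubechies and R. DeVore, "Approximating a bandlimited function using very coarsely quantized data: A family of stable sigma-delta modulators of arbitrary order," *Ann. of Math.*, vol. 158, 2003.

[3] C. S. Güntürk, "One-bit sigma-delta quantization with exponential accuracy," *Comm. Pure Appl. Math.*, vol. 56, 2003.

[4] P. Deift, C. S. Güntürk and F. Krahmer, "An optimal family of exponentially accurate one-bit sigma-delta quantization schemes," *Comm. Pure Appl. Math.*, vol. 64, 2011. arXiv:1001.5079.

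[5] A. R. Calderbank and I. Daubechies, "The pros and cons of democracy," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

[6] F. Krahmer and R. Ward, "Lower bounds for the error decay incurred by coarse quantization schemes," *Appl. Comput. Harmon. Anal.*, vol. 32, 2012. arXiv:1004.3517.

[7] E. Chou and C. S. Güntürk, "Distributed noise-shaping quantization: II. Classical frames," in *Excursions in Harmonic Analysis*, vol. 5, Birkhäuser, 2017.

[8] M. S. Derpich, E. I. Silva, D. E. Quevedo and G. C. Goodwin, "On optimal perfect reconstruction feedback quantizers," *IEEE Trans. Signal Process.*, vol. 56, 2008.

[9] O. Ordentlich and U. Erez, "Performance analysis and optimal filter design for sigma-delta modulation via duality with DPCM," *IEEE Trans. Inf. Theory*, vol. 65, 2019.

[10] F. Krahmer and A. Lupoli, "Towards digital halftoning on closed manifolds: An error diffusion scheme for the 2D torus based on sigma-delta quantization along the rank-one lattice," arXiv:2609.17276, 2026.

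[11] H. Gish and J. N. Pierce, "Asymptotically efficient quantizing," *IEEE Trans. Inf. Theory*, vol. 14, 1968.

[12] M. A. Gerzon and P. G. Craven, "Optimal noise shaping and dither of digital signals," *87th Audio Engineering Society Convention*, 1989.

[13] F. Jelinek, "Tree encoding of memoryless time-discrete sources with a fidelity criterion," *IEEE Trans. Inf. Theory*, vol. 15, 1969.

[14] D. E. Quevedo and G. C. Goodwin, "Multistep optimal analog-to-digital conversion," *IEEE Trans. Circuits Syst. I*, vol. 52, 2005.

[15] R. Lyons, "Random walks, capacity and percolation on trees," *Ann. Probab.*, vol. 20, 1992.

[16] C. G. Moreira and J.-C. Yoccoz, "Stable intersections of regular Cantor sets with large Hausdorff dimensions," *Ann. of Math.*, vol. 154, 2001.

[17] P. Raghavan, "Probabilistic construction of deterministic algorithms: Approximating packing integer programs," *J. Comput. Syst. Sci.*, vol. 37, 1988.

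[18] E. M. Stein, *Harmonic Analysis*. Princeton University Press, 1993.

*Citation correction:* in Section I, the reference for pessimistic estimators should read [17], and the reference for Moreira and Yoccoz should read [16].
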